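\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\dual}{^{\vee}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\OG}{\operatorname{O}}

\begin{document}

\title[Involutions and Salem polynomials]
{Products of involutions of supersingular $K3$ surfaces and Salem polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

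\begin{abstract}
For every supersingular $K3$ surface in odd characteristic, we determine the least number of double plane involutions whose product has a Salem polynomial of degree $22$ as its characteristic polynomial on the N\'eron--Severi lattice. This number is $2$ if the Artin invariant $\sigma$ is at most $5$, is at most $8$ if $\sigma\le 9$, and is $22$ if $\sigma=10$. It does not drop when arbitrary involutions are allowed. In characteristic $2$, we show that the number is $3$ whenever $\sigma\ge 2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
A \emph{Salem polynomial} is the minimal polynomial of a real algebraic integer $\lambda>1$ that is conjugate to $1/\lambda$ and whose other conjugates have absolute value $1$. These polynomials govern the dynamics of a $K3$ surface $X$ through its N\'eron--Severi lattice $S_X$. All surfaces below are projective over an algebraically closed field $k$.

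\begin{theorem}[\cite{Mc}, {\cite[Proposition 3.1]{EO}}]\label{thm:McMullen}
For $g\in\Aut(X)$, the characteristic polynomial of $g$ on $S_X$ has at most one non-cyclotomic irreducible factor, counted with multiplicity, and such a factor is a Salem polynomial.
\end{theorem}

The degree of this factor is the \emph{Salem degree} of $g$; it is $0$ if there is no such factor. Suppose that $k$ has characteristic $p>0$ and that $X$ is \emph{supersingular}, that is, $\rank S_X=22$. Then $S_X\dual/S_X\cong(\Z/p\Z)^{2\sigma}$, where $\sigma\in\{1,\dots,10\}$ is the \emph{Artin invariant}~\cite{Ar}. Following Shimada~\cite{Sh16}, we say that $g$ is \emph{of irreducible Salem type} if its Salem degree is $22$. A \emph{double plane involution} is the covering involution of a separable generically finite morphism $X\to\P^2$ of degree $2$.

Shimada~\cite{Sh16} verified by computer that some product of at most $22$ double plane involutions is of irreducible Salem type if $3\le p\le 7919$, or if $\sigma=10$ and $3\le p\le 17389$. Our main result removes the upper bounds on $p$ and gives the optimal length in every case.

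\begin{theorem}\label{thm:main}
Let $X$ be a supersingular $K3$ surface with Artin invariant $\sigma$ in odd characteristic $p$, and define $\ell$ by the following table.
\[
\begin{array}{c|cccccc}
\sigma & 1,\dots,5 & 6 & 7 & 8 & 9 & 10\\ \hline
p\equiv 1 \bmod 4 & 2 & 3 & 4 & 5 & 8 & 22\\
p\equiv 3 \bmod 4 & 2 & 3 & 3 & 5 & 6 & 22
\end{array}
\]
Then $X$ has double plane involutions $\tau_1,\dots,\tau_\ell$ such that $\tau_1\cdots\tau_\ell$ is of irreducible Salem type, and infinitely many Salem polynomials of degree $22$ arise in this way. No product of fewer than $\ell$ involutions of $X$, of any kind, is of irreducible Salem type.
\end{theorem}

The entries of the table are the numbers $\lceil 22/r(p,\sigma)\rceil$, where
\[
r(p,\sigma):=\begin{cases}
11 & \text{if $\sigma\le 5$,}\\
22-2\sigma & \text{if $\sigma\in\{7,9\}$ and $p\equiv 3\bmod 4$,}\\
21-2\sigma & \text{otherwise.}
\end{cases}
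\]
The same invariant controls products of every length.

\begin{theorem}\label{thm:degree}
Let $X$ be as in Theorem~\ref{thm:main}, and let $l\ge 2$. The largest Salem degree of a product of at most $l$ involutions of $X$ is
\[
\min\bigl(22,\;2\lfloor l\,r(p,\sigma)/2\rfloor\bigr),
\]
and it is attained by a product of at most $l$ double plane involutions.
\end{theorem}

In characteristic $2$ the answer is different.

\begin{theorem}\label{thm:two}
Let $X$ be a supersingular $K3$ surface in characteristic $2$ with Artin invariant $\sigma\ge 2$. The least number of double plane involutions of $X$ whose product is of irreducible Salem type is $3$.
\end{theorem}

The single surface with $(p,\sigma)=(2,1)$ is not covered by these theorems.

Esnault and Oguiso~\cite{EO} observed that an automorphism of irreducible Salem type does not lift to a projective $K3$ surface in characteristic $0$ (see also~\cite{EOY}). Theorem~\ref{thm:main} therefore has the following consequence.

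\begin{corollary}
Every supersingular $K3$ surface in odd characteristic with $\sigma\le 5$ has two double plane involutions whose product does not lift to characteristic $0$.
\end{corollary}

For $\sigma=1$ and various odd $p$, automorphisms of irreducible Salem type were found in~\cite{EO,EOY,Sc,Br1}. After Shimada's work, Yu~\cite{Yu} proved that they exist for all odd $p$ and all $\sigma$. Brandhorst~\cite{Br2}, who also considers $p=2$, gave an independent proof. Both proofs use Shimada's computations for small $p$, and neither expresses the automorphism as a product of involutions. Theorem~\ref{thm:main} shows that Shimada's length $22$ is optimal precisely when $\sigma=10$, and that three involutions, as in his example with $(p,\sigma)=(7,1)$, can be replaced by two.

The main new step is to find double plane involutions with invariant lattices of prescribed rank, and to show that every involution has an eigenspace of dimension at most $r(p,\sigma)$ (Sections~\ref{sec:pol}--\ref{sec:construct}). The existence of at least one double plane model of $X$ is due to Shimada~\cite{Sh04}. We then put the involutions in general position by conjugating them in $\Aut(X)$ (Sections~\ref{sec:dense} and~\ref{sec:products}). The idea of deriving Salem polynomials from Zariski density is due to Blanc and Cantat~\cite{BC}, and that of deriving density from elliptic fibrations comes from~\cite{EOY,Yu}. Characteristic $2$ is treated in Section~\ref{sec:two}. We use neither computer calculations nor the Torelli theorem.

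\section{Lattices}\label{sec:lattices}
Lattices are integral and nondegenerate, and we write $x\cdot y$ and $x^2$ for the form. The lattice $L(n)$ is $L$ with its form multiplied by $n$. The root lattices $A_n,D_n,E_n$ are positive definite. A lattice is \emph{rootless} if it has no vector of square $-2$, and \emph{$p$-elementary} if $pL\dual\subset L$.

An even lattice $L$ has a discriminant form $q_L\colon L\dual/L\to\Q/2\Z$. We use the following facts from~\cite{Ni}.
\begin{itemize}
\item Even overlattices of $L$ correspond to isotropic subgroups $\Delta$ of $L\dual/L$, and the overlattice has discriminant form $\Delta^\perp/\Delta$.
\item A nondegenerate finite quadratic form has a signature in $\Z/8\Z$. It is additive, and for $q_L$ it is the signature of $L$ modulo $8$.
\item A nondegenerate form on $(\Z/2\Z)^a$ that takes a non-integral value is determined by $a$ and its signature (see \cite[\S 3.6]{Ni}). We call such a form \emph{odd of length $a$}.
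\end{itemize}

\begin{lemma}\label{lem:eigen}
Let $L$ be an even lattice.

{\rm (1)} If an involution $\tau$ of $L$ acts on $L\dual/L$ as $\eta\in\{\pm1\}$, then $\{x\in L\mid \tau(x)=-\eta x\}$ is $2$-elementary.

{\rm (2)} If $L$ is $2$-elementary of even rank, then $|\det L|$ is a square.

{\rm (3)} If $L$ is $2$-elementary, negative definite and rootless of rank $n\le 11$, then $n=0$ or $n=8$.
\end{lemma}

\begin{proof}
(1) The sublattice in question is primitive, so each vector of its dual is the projection $(x-\eta\tau(x))/2$ of some $x\in L\dual$. By assumption $x-\eta\tau(x)\in L$.

(2) Write $|\det L|=2^a$ and $n=\rank L$. The induced bilinear form on $L/2L$ is alternating with radical of dimension $a$. Hence $n\equiv a\bmod 2$.

(3) The preimage of a maximal totally isotropic subspace for this alternating form has index $2^{(n-a)/2}$ in $L$. Its determinant is $\pm2^n$ and all its inner products are even. So it is $L'(-2)$ for a positive definite unimodular lattice $L'$ with no vector of square $1$. Every such lattice of rank at most $11$ is $0$ or $E_8$ \cite[Chapter 16]{CS}.
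\end{proof}

Let $L$ be even and hyperbolic, that is, of signature $(1,\rank L-1)$, and fix a positive cone. For $e\in L$ with $e^2=\pm2$, the reflection $s_e$ in $e^\perp$ preserves $L$ and acts trivially on $L\dual/L$. The hyperplanes $e^\perp$ with $e^2=-2$ are locally finite in the positive cone and cut it into \emph{chambers}, which we take to be closed in $L\otimes\R$. The corresponding reflections generate the Weyl group $W(L)$, which permutes the chambers simply transitively. The nef cone of a $K3$ surface is a chamber.

A nonzero isotropic vector $f\in L$ is \emph{non-extremal} if $f$ and the $(-2)$-vectors orthogonal to $f$ do not span $f^\perp\otimes\Q$. We say that $L$ \emph{has enough cusps} if the non-extremal vectors in one chamber, and hence in each chamber, span $L\otimes\Q$. This property passes to sublattices $L'$ of finite index, since each chamber of $L$ lies in a chamber of $L'$ and each $(-2)$-vector of $L'$ belongs to $L$. This observation is taken from~\cite{Yu}; compare~\cite{Br2}.

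Finally, we put
\[
M_r:=\gen{2}\oplus\gen{-2}^{r-1}.
\]
A sublattice of $L$ is \emph{good of rank $r$} if it is primitive, is isomorphic to $M_r$, and has rootless orthogonal complement.

\section{Polarizations of degree $2$}\label{sec:pol}
Let $X$ be a supersingular $K3$ surface in any characteristic. Consider a generically finite morphism $X\to\P^2$ of degree $2$, with Stein factorization
\[
X\longrightarrow Y\overset{\pi}{\longrightarrow}\P^2,
\]
and let $h\in S_X$ be the pull-back of a line. The contracted curves are the simple roots of a negative definite root lattice $R=\bigoplus R_P$, where $P$ runs through the singular points of $Y$. By the Riemann--Roch theorem, $R$ contains all $(-2)$-vectors orthogonal to $h$. In odd characteristic, the next lemma restates the description in \cite[Section 3]{Sh16}.

\begin{lemma}\label{lem:action}
If $\pi$ is inseparable, then $\rank R=21$. If $\pi$ is separable, then its involution $\tau$ acts on $S_X$ as $-s_hw$ with $w\in W(R)$. In particular, $\tau$ acts on $S_X\dual/S_X$ as $-1$.
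\end{lemma}

\begin{proof}
For a Weil divisor $D$ on $Y$, the divisor $\pi^*\pi_*D$ is $2D$ in the first case and $D+\tau(D)$ in the second. In the first case we get $2S_X\subset\Z h\oplus R$, whence $\rank R=21$. In the second we get $x+\tau(x)\in\Z h\oplus R$ for all $x\in S_X$, so $\tau=-1$ on $(\Z h\oplus R)^\perp$. Thus $-s_h\tau$ is the identity on $R^\perp$.

Each singular point $P$ is fixed by $\tau$, since otherwise $\pi$ would be \'etale at $P$. Work over the completed local ring of $Y$ at $P$. For an exceptional curve $C$ over $P$, choose a formal curve $B$ meeting $C$ transversally at one point and missing the other exceptional curves. The completed local ring of $\P^2$ at $\pi(P)$ is factorial, so $B+\tau(B)$ is principal up to an exceptional divisor. As $C$ varies, the curves $B$ define a basis of $R_P\dual$. Hence $\tau=-1$ on $R_P\dual/R_P$.

So $-s_h\tau$ preserves each $R_P$ and is trivial on $R_P\dual/R_P$. The automorphisms of a connected $ADE$-diagram act faithfully on its discriminant group. Therefore $-s_h\tau\in W(R)$.
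\end{proof}

The \emph{rank} of a double plane involution is the rank of its invariant lattice in $S_X$.

\begin{proposition}\label{prop:good}
If $S_X$ has a good sublattice $M$ of rank $r\le 11$, then $X$ has a double plane involution of rank $r$.
\end{proposition}

\begin{proof}
Let $h,e_1,\dots,e_{r-1}$ be an orthogonal basis of $M$ with $h^2=2$, $e_i^2=-2$, and $h$ in the positive cone. The isometry
\[
\iota:=-s_hs_{e_1}\cdots s_{e_{r-1}}
\]
is $1$ on $M$ and $-1$ on $M^\perp$. Since $M^\perp$ is rootless, a general point of $M\otimes\R$ near $h$ is interior to a chamber. This chamber contains $h$ and is preserved by $\iota$. After moving $M$ by $W(S_X)$, we may assume that it is the nef cone.

There is no $f\in S_X$ with $f^2=0$ and $f\cdot h=1$. Indeed, $e:=h-2f$ would be a $(-2)$-vector in the negative definite lattice $h^\perp$ with all $e\cdot e_i$ even. Then either $e\in M^\perp$, or $e=\pm e_i$ for some $i$. The first is excluded since $M^\perp$ is rootless, and the second since $M$ is primitive.

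We have $\dim|h|\ge2$. Let $D$ be the moving part of $|h|$. If $|D|$ is composed with a pencil, then $D=mf$ with $m\ge2$ and $f$ nef. From $D^2\le D\cdot h\le2$ we get $f^2=0$ and $f\cdot h=1$, which is impossible. So the image of $X$ is a surface and $2\le D^2\le D\cdot h\le 2$. The Hodge index theorem gives $D=h$. The image has degree at most $2$ and $X$ is not rational, so the map is not birational. Hence $|h|$ has no base points and defines a morphism $X\to\P^2$ of degree $2$.

The involution $\iota$ permutes the contracted curves, and its fixed space in $R\otimes\Q$ is spanned by the $e_i$. So it has $r-1$ orbits on these curves, and $\rank R\le 2(r-1)\le20$. By Lemma~\ref{lem:action}, the morphism is separable, and its involution $\tau$ satisfies $\iota\tau\in W(R)$. As $\iota\tau$ preserves the nef cone, $\tau$ acts on $S_X$ as $\iota$.
\end{proof}

\section{N\'eron--Severi lattices of supersingular $K3$ surfaces}\label{sec:NS}
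In this section and the next, $p$ is odd.

\begin{theorem}[Rudakov--Shafarevich~\cite{RS}]\label{thm:RS}
For $1\le\sigma\le10$, there is exactly one isomorphism class $\Lambda_{p,\sigma}$ of even hyperbolic lattices of rank $22$ with discriminant group $(\Z/p\Z)^{2\sigma}$.
\end{theorem}

Let $\mathbb B$ be the quaternion algebra over $\Q$ ramified at $p$ and $\infty$, and let $\varepsilon\in\Z_p^\times$ be a non-square. A maximal order of $\mathbb B$, with the form $\operatorname{Trd}(x\bar y)$, is an even positive definite lattice $H$ of rank $4$ and determinant $p^2$, and
\[
H\otimes\Z_p\cong\gen{2,\,-2\varepsilon,\,-2p,\,2\varepsilon p}.
\]
So $q_H$ is the unique anisotropic form on $(\Z/p\Z)^2$, and it has signature $4$. By Theorem~\ref{thm:RS}, we have $\Lambda_{p,1}\cong U\oplus(E_8^2\oplus H)(-1)$, where $U$ is the even unimodular hyperbolic plane.

For $L=\Lambda_{p,\sigma}$, the quotient $V(L):=L/pL\dual$ is a nondegenerate quadratic space over $\F_p$ of dimension $22-2\sigma$. If $M\subset L$ has determinant prime to $p$, then $M/pM$ is a nondegenerate subspace of $V(L)$. For a totally isotropic subspace $T\subset V(L)$, let $L_T\subset L$ be the preimage of $T^\perp$. Recall that a quadratic space of dimension $2n$ over $\F_p$ is split if and only if $(-1)^n$ times its determinant is a square.

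\begin{lemma}\label{lem:sub}
The space $V(L)$ is non-split, and $L_T\cong\Lambda_{p,\sigma+\dim T}$. Every $\Lambda_{p,\sigma}$ is a sublattice of $\Lambda_{p,1}$.
\end{lemma}

\begin{proof}
If $\widetilde T\subset L$ is the preimage of $T$, then $pL_T\dual=\widetilde T\subset L_T$. So $L_T$ is $p$-elementary of index $p^{\dim T}$ in $L$, and $V(L_T)=T^\perp/T$. The space $V(\Lambda_{p,1})$ is the sum of a split space of dimension $18$ and an anisotropic plane. Taking $T$ of dimension $\sigma-1$ in it and applying Theorem~\ref{thm:RS}, we see that $\Lambda_{p,\sigma}\subset\Lambda_{p,1}$ and that $V(\Lambda_{p,\sigma})$ is non-split. In general, therefore, $\dim T\le10-\sigma$, and Theorem~\ref{thm:RS} identifies $L_T$.
\end{proof}

Let $X$ be supersingular with Artin invariant $\sigma$, so that $S_X\cong\Lambda_{p,\sigma}$. The next lemma is known (compare~\cite{Ny}).

\begin{lemma}\label{lem:pm}
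Every involution $\tau$ of $X$ acts on $A:=S_X\dual/S_X$ as $1$ or $-1$.
\end{lemma}

\begin{proof}
Let $\varphi=\mathrm{id}\otimes\mathrm{Frob}$ act on $A\otimes k$. The period of $X$ in the sense of Ogus~\cite[Section 3]{Og} is an $\Aut(X)$-invariant totally isotropic subspace $K\subset A\otimes k$ with
\[
\dim\,(K+\varphi K)/K=1,\qquad \textstyle\sum_{i\ge0}\varphi^iK=A\otimes k.
\]
Decompose $A=A^+\oplus A^-$ and $K=K^+\oplus K^-$ under $\tau$. By the first equality, $K^\eta$ is $\varphi$-stable for one sign $\eta$. By the second, $K^\eta=A^\eta\otimes k$. This space is both nondegenerate and totally isotropic, so it is zero.
\end{proof}

\begin{proposition}\label{prop:bound}
Every involution $\tau$ of $X$ has an eigenspace in $S_X\otimes\Q$, for the eigenvalue $1$ or $-1$, of dimension at most $r(p,\sigma)$.
\end{proposition}

\begin{proof}
This is trivial for $\sigma\le5$, so let $\sigma\ge6$. Denote the eigenlattices by $S^\pm$. By Lemmas~\ref{lem:pm} and~\ref{lem:eigen}(1), one of them is $2$-elementary. Its rank $n$ is then at most $\dim V(S_X)=22-2\sigma\le10$.

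Suppose that it is $S^+$, which contains an ample class. If $n=22-2\sigma$, then $S^+/pS^+=V(S_X)$, and $-\det S^+$ is a square by Lemma~\ref{lem:eigen}(2). Since $V(S_X)$ is non-split, $(-1)^\sigma$ is a non-square modulo $p$. So $\sigma$ is odd and $p\equiv3\bmod4$. In all cases $n\le r(p,\sigma)$.

Suppose that it is $S^-$. This lattice is orthogonal to an ample class, so it is negative definite and rootless. By Lemma~\ref{lem:eigen}(3), $n$ is $0$ or $8$. If $n=8$, then $S^-/pS^-$ is split by Lemma~\ref{lem:eigen}(2), and so is a proper subspace of $V(S_X)$. Hence $\sigma=6$ and $n<9=r(p,6)$.
\end{proof}

\section{Constructing double plane involutions}\label{sec:construct}

\begin{proposition}\label{prop:exist}
Let $X$ be a supersingular $K3$ surface with Artin invariant $\sigma$ in odd characteristic $p$. If $\sigma\le5$, then $X$ has a double plane involution of rank $11$. If $\sigma\ge6$, then $X$ has one of each rank $r$ with $1\le r\le r(p,\sigma)$.
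\end{proposition}

By Proposition~\ref{prop:good}, it suffices to find good sublattices of these ranks in $\Lambda_{p,\sigma}$. They are supplied by Lemmas~\ref{lem:eleven}, \ref{lem:nine} and~\ref{lem:descent} below. We start with a gluing lemma.

\begin{lemma}\label{lem:glue}
Let $N$ be an even negative definite lattice of rank $22-r$ with $q_N\cong q\oplus q_H$, where $q$ is odd of length $r$. Then $M_r$ embeds primitively in $\Lambda_{p,1}$ with orthogonal complement $N$.
\end{lemma}

\begin{proof}
The signature of $q$ is $(r-22)-4\equiv r-2\bmod 8$. The form $-q_{M_r}$ is also odd of length $r$ and signature $r-2$, so $q\cong-q_{M_r}$. The graph of an isomorphism defines an even overlattice of $M_r\oplus N$ in which both summands are primitive. Its discriminant form is $q_H$, so it is $\Lambda_{p,1}$.
\end{proof}

\begin{lemma}\label{lem:eleven}
The lattice $\Lambda_{p,1}$ has a good sublattice of rank $11$.
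\end{lemma}

\begin{proof}
We construct a positive definite lattice $N'$ of rank $11$, with no vector of square $1$, whose discriminant group is $(\Z/p\Z)^2$ with anisotropic bilinear form. Such a lattice is odd, because its rank and determinant are odd. Hence $N'(-2)$ is rootless and satisfies the hypothesis of Lemma~\ref{lem:glue} with $r=11$.

Suppose that $p\equiv1\bmod4$. The pure quaternions in $\mathbb B$, with the reduced norm, form a positive definite ternary space. It is $\gen{1,-1,-1}$ over $\Q_{p'}$ for every prime $p'\ne p$, and $\gen{-\varepsilon,-p,\varepsilon p}$ over $\Q_p$. Choose a lattice $K$ in it whose completions have these Gram matrices. Its discriminant group is $(\Z/p\Z)^2$ and is anisotropic. If $K$ had a vector of square $1$, then $K=\gen1\oplus K'(p)$ with $K'$ positive definite and unimodular of rank $2$. Thus $K\cong\gen{1,p,p}$. The discriminant group of this lattice is isotropic, since $-1$ is a square modulo $p$. So there is no such vector, and we take $N':=K\oplus E_8$.

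Suppose that $p\equiv3\bmod4$. Then $K:=\gen{p}^2\oplus\gen1^9$ has anisotropic discriminant group. The vector $v:=(0,1,1,\dots,1)$ has square $p+9\equiv0\bmod4$. We take the Kneser neighbor
\[
N':=K_0+\Z\,\frac v2,\qquad K_0:=\{x\in K\mid x\cdot v\equiv0\bmod2\}.
\]
It is integral, has determinant $p^2$, and agrees with $K$ at all odd primes. The vectors of square $1$ in $K$ do not lie in $K_0$. The last nine coordinates of a vector of $N'\setminus K_0$ lie in $\frac12+\Z$, so its square is at least $9/4$.
\end{proof}

For smaller ranks we begin with a complement that has roots, and remove them by passing to a random sublattice.

\begin{lemma}\label{lem:nine}
The lattice $\Lambda_{p,6}$ has a good sublattice of each rank $r$ with $1\le r\le9$.
\end{lemma}

\begin{proof}
Let $Q_1$ be the even overlattice of $A_{17}$ of index $3$. Its nontrivial cosets modulo $A_{17}$ have minimal square $4$. With the convention $D_2=A_1^2$, put
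\[
Q_2:=E_8\oplus E_7\oplus A_1,\qquad Q_r:=D_{20-2r}\oplus A_1^{r-2}\quad(3\le r\le9).
\]
Then $Q_r$ has rank $18-r$, and its discriminant form is odd of length $r$. For $r=1,\dots,9$, the number of pairs $\pm e$ of roots in $Q_r$ is
\[
153,\ 184,\ 183,\ 134,\ 93,\ 60,\ 35,\ 18,\ 9.
\]
The lattice $H$ has rank $4$, so it has at most $12$ such pairs. By Lemma~\ref{lem:glue}, we may regard $M_r$ as a primitive sublattice of $L=\Lambda_{p,1}$ with complement $N=(Q_r\oplus H)(-1)$.

Let $V'$ be the orthogonal complement of $M_r/pM_r$ in $V(L)$. Its dimension is $10+c$, where $c:=10-r\ge1$. Choose a $5$-dimensional totally isotropic subspace $T\subset V'$ uniformly at random. A $(-2)$-vector $e\in N$ maps to a vector of square $-2$ in $V'$. By Witt's theorem, $\OG(V')$ is transitive on such vectors and on the subspaces $T$. So the probability that $e\in L_T$ equals the proportion of vectors of square $-2$ in $V'$ that lie in a fixed $T^\perp$.

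A nondegenerate quadratic space of dimension $n$ over $\F_p$ has $p^{n-1}(1\pm p^{-\lfloor n/2\rfloor})$ vectors of any given nonzero square. Applying this to $T^\perp/T$ and to $V'$, we bound the probability by
\[
\frac{p^5\cdot p^{c-1}(1+p^{-\lfloor c/2\rfloor})}{p^{c+9}(1-p^{-5})}
=\frac{1+p^{-\lfloor c/2\rfloor}}{p^5-1}.
\]
Since $p\ge3$, the expected number of pairs of $(-2)$-vectors in $N\cap L_T$ is at most $196\cdot(10/9)/242<1$ for $r\le6$, and at most $47\cdot2/242<1$ for $r\ge7$. So $N\cap L_T$ is rootless for some $T$. Then $M_r$ is good in $L_T\cong\Lambda_{p,6}$.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $\sigma\le9$ and $r\le r(p,\sigma+1)$. If $L=\Lambda_{p,\sigma}$ has a good sublattice $M$ of rank $r$, then so does $\Lambda_{p,\sigma+1}$.
\end{lemma}

\begin{proof}
Let $V'$ be the orthogonal complement of $M/pM$ in $V(L)$. If $V'$ contains an isotropic line $T$, then $M$ is good in $L_T\cong\Lambda_{p,\sigma+1}$. Such a line exists when $\dim V'=22-2\sigma-r\ge3$. The only remaining case is $\sigma\in\{6,8\}$, $p\equiv3\bmod4$ and $r=20-2\sigma$. Then $\det M=-2^r$ and $r\equiv0\bmod4$, so $M/pM$ is non-split. As $V(L)$ is also non-split, $V'$ is a split plane.
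\end{proof}

\section{Zariski density of the automorphism group}\label{sec:dense}
We need the following result, in the form recalled in~\cite[Section 4]{EOY}.

\begin{theorem}[Benoist--de la Harpe {\cite[Proposition 1]{BH}}]\label{thm:BH}
If a subgroup of $\OG(1,21)$ acts irreducibly on $\R^{22}$, then its Zariski closure contains $\SO(1,21)$.
\end{theorem}

The next proof is that of Yu~\cite[Section 5]{Yu}, arranged to include $p=2$ and $p=3$.

\begin{proposition}\label{prop:dense}
Let $X$ be a supersingular $K3$ surface in any characteristic. If $S_X$ has enough cusps, then the elements of determinant $1$ in the image of $\Aut(X)\to\OG(S_X)$ are Zariski dense in $\SO(S_X\otimes\C)$.
\end{proposition}

\begin{proof}
Let $f$ be primitive, nef and non-extremal. It is the fiber class of a genus one fibration~\cite{RS}, with generic fiber $C$, say. The group $\Pic^0(C)$ is the quotient of $f^\perp$ by the classes of the fiber components, so it has positive rank. In particular $C$ is smooth, since $\Pic^0$ of a cuspidal curve is killed by $p$. Translation by a non-torsion element of $\Pic^0(C)$ extends to an automorphism of $X$ of infinite order fixing $f$. It has infinite order on $S_X$, because $\Aut(X)\to\OG(S_X)$ has finite kernel \cite[Chapter 5, Proposition 3.3]{Hu}.

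A suitable power $u\ne1$ acts trivially on the definite lattice $f^\perp/\Z f$. It therefore has the form
\[
u(x)=x+(x\cdot f)a-(x\cdot a)f-\tfrac12a^2(x\cdot f)f
\]
with $a\in f^\perp\otimes\Q$ and $a^2<0$. Thus $(u-1)^2x=-a^2(x\cdot f)f$. It follows that an $\Aut(X)$-invariant subspace of $S_X\otimes\R$ that is not orthogonal to $f$ contains $f$.

These vectors $f$ span $S_X\otimes\R$, so a nonzero invariant subspace contains one of them. No two distinct ones are orthogonal, so it contains all of them. Hence the action is irreducible, and Theorem~\ref{thm:BH} applies.
\end{proof}

The following statement can also be extracted from~\cite{Yu} for $p>3$. We give a direct proof for all odd $p$, using two of the fibrations studied by Oguiso~\cite{Ogi}.

\begin{proposition}\label{prop:cusps}
For odd $p$, every $\Lambda_{p,\sigma}$ has enough cusps.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:sub}, we may assume that $\sigma=1$. Let $E$ be a supersingular elliptic curve, and let $Z$ be the Kummer surface of $A=E\times E$. Then $S_Z\cong\Lambda_{p,1}$ by~\cite{Og}, and
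\[
S_Z\otimes\Q=(S_A\otimes\Q)\oplus\bigoplus_{z\in A[2]}\Q\,C_z,
\]
where the $C_z$ are the exceptional curves. Let $\mathcal E$ be the $\Q$-span of the nef non-extremal vectors.

An elliptic curve $E'\subset A$ gives an elliptic fibration $Z\to(A/E')/\pm1$ whose reducible fibers are four fibers of type $I_0^*$. Their total root rank is $16<20$, so the fiber class is non-extremal. The two factors of $A$ and the graphs of the endomorphisms of $E$ generate $S_A$. Hence $S_A\otimes\Q\subset\mathcal E$.

For $x,y\in E[2]$, let $F_x$ and $G_y$ be the smooth rational curves on $Z$ coming from $\{x\}\times E$ and $E\times\{y\}$. For subsets $I,J\subset E[2]$ with two elements each, the divisor
\[
D_{I,J}:=\sum_{x\in I}F_x+\sum_{y\in J}G_y+\sum_{z\in I\times J}C_z
\]
is a cycle of eight curves. It is thus a fiber of type $I_8$ of an elliptic fibration. The complementary subsets $I^c,J^c$ give a second such fiber, and $C_z$ is a section for $z\in I\times J^c$.

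Suppose that $D_{I,J}$ fails to be non-extremal. Then the other fibers contribute a root lattice $R'$ of rank $6$, and $U\oplus(A_7^2\oplus R')(-1)$ has finite index in $S_Z$. So $p^2$ divides $\det R'$. The Euler numbers of these other fibers add up to at most $24-16=8$. A reducible fiber of root rank $n$ has Euler number $n+1$ if it is multiplicative, and $n+2$ otherwise. Hence $R'$ is one of
\[
A_6,\quad D_6,\quad E_6,\quad A_1\oplus A_5,\quad A_2\oplus A_4,\quad A_3^2.
\]
Their determinants are $7,4,3,12,15,16$, and none is divisible by $p^2$. This contradiction shows that $D_{I,J}\in\mathcal E$.

The fibers $2F_x+\sum_yC_{(x,y)}$ and $2G_y+\sum_xC_{(x,y)}$ lie in $S_A\otimes\Q$. Therefore
\[
-2D_{I,J}\equiv\sum_{z\in\Pi}C_z \pmod{S_A\otimes\Q},\qquad \Pi:=(I\times J^c)\cup(I^c\times J).
\]
The sets $\Pi$ are the affine hyperplanes $\alpha(x)+\beta(y)=c$ of $A[2]\cong\F_2^4$ with both linear forms $\alpha,\beta$ nonzero. The space $\mathcal E$ is invariant under the automorphisms induced by $(x,y)\mapsto(x+y,y)$ and $(x,y)\mapsto(x,x+y)$. Applied to the hyperplanes with $\alpha=\beta$, these give all the remaining affine hyperplanes. The indicator functions of affine hyperplanes span all functions $\F_2^4\to\Q$, since their span contains every character. So $\mathcal E$ contains every $C_z$.
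\end{proof}

\section{Products of involutions}\label{sec:products}
For a nondegenerate subspace $V$ of a quadratic space, let $\rho(V)$ be the isometry that is $-1$ on $V$ and $1$ on $V^\perp$. Given positive integers $r_1,\dots,r_l$, put $d:=\min(22,\sum r_i)$. We call $(r_1,\dots,r_l)$ \emph{admissible} if $d$ is even and, for all real $\theta_1,\dots,\theta_{d/2}$, the Euclidean space $\R^{22}$ has subspaces $V_i$ of dimension $r_i$ such that $\rho(V_1)\cdots\rho(V_l)$ has characteristic polynomial
\[
(t-1)^{22-d}\prod_{j=1}^{d/2}(t^2-2t\cos\theta_j+1).
\]

\begin{lemma}\label{lem:adm}
If $\sum r_i=2m\le22$ and all $r_i\le m$, then $(r_1,\dots,r_l)$ is admissible. The triple $(10,10,10)$ is also admissible.
\end{lemma}

\begin{proof}
Take $m$ mutually orthogonal planes, and in the $j$th plane take two lines at angle $\theta_j/2$. Let $A$ be the span of the first lines and $B$ the span of the second lines. Then $\rho(A)\rho(B)$ has the required characteristic polynomial.

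Choose $n$ with $\sum_{i<n}r_i\le m<\sum_{i\le n}r_i$, and put $a:=m-\sum_{i<n}r_i$. Choose $A'\subset A$ of dimension $a$. Since $m-a\ge r_n-a$, there is a subspace $B'\subset B$ of dimension $r_n-a$ orthogonal to $A'$. Put $V_n:=A'\oplus B'$, and choose orthogonal decompositions
\[
A=V_1\oplus\dots\oplus V_{n-1}\oplus A',\qquad B=B'\oplus V_{n+1}\oplus\dots\oplus V_l
\]
with $\dim V_i=r_i$. Then $\rho(V_1)\cdots\rho(V_l)=\rho(A)\rho(B)$.

For the last assertion, start with subspaces for $(10,6,6)$. Add to both $V_2$ and $V_3$ the same $4$-dimensional subspace of $(V_2+V_3)^\perp$. This does not change $\rho(V_2)\rho(V_3)$.
\end{proof}

\begin{proposition}\label{prop:generic}
Let $X$ be a supersingular $K3$ surface such that $S_X$ has enough cusps. Suppose that $X$ has double plane involutions $\tau_1,\dots,\tau_l$ whose ranks form an admissible sequence, and let $d$ be as above. Then infinitely many Salem polynomials of degree $d$ occur as factors of characteristic polynomials of products of $l$ double plane involutions of $X$.
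\end{proposition}

\begin{proof}
Put $G:=\SO(S_X\otimes\C)$. For $\gamma=(\gamma_1,\dots,\gamma_l)\in G^l$, consider
\[
\mu(\gamma):=(\gamma_1\tau_1\gamma_1^{-1})\cdots(\gamma_l\tau_l\gamma_l^{-1}).
\]
Let $r_i$ be the rank of $\tau_i$. The $i$th factor is $-\rho(V_i)$, where, by Witt's theorem, $V_i$ runs through all nondegenerate subspaces of dimension $r_i$ as $\gamma_i$ varies. Since $\mu(\gamma)$ acts as $(-1)^l$ on $(\sum V_i)^\perp$, its characteristic polynomial is
\[
(t-(-1)^l)^{22-d}\,\psi_\gamma(t).
\]
Here $\psi_\gamma$ is monic of degree $d$, and its coefficients are regular functions on $G^l$. The quadratic space $S_X\otimes\C$ is isomorphic to the complexification of the Euclidean space $\R^{22}$. So, by admissibility, every polynomial with roots $(-1)^le^{\pm\sqrt{-1}\,\theta_j}$ $(1\le j\le d/2)$ occurs as some $\psi_\gamma$.

Let $\mathcal P$ be a finite set of polynomials. There are only finitely many cyclotomic polynomials of degree at most $d$. Hence the $\gamma$ for which $\psi_\gamma$ is coprime to all of them and does not lie in $\mathcal P$ form a nonempty Zariski open subset of $G^l$. By Proposition~\ref{prop:dense}, it contains a point with all $\gamma_i$ induced by automorphisms of $X$. For this point, $\mu(\gamma)$ is induced by a product of $l$ double plane involutions, and $\psi_\gamma$ is a Salem polynomial by Theorem~\ref{thm:McMullen}. As $\mathcal P$ was arbitrary, we obtain infinitely many.
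\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:degree}]
Put $r:=r(p,\sigma)$ and $d:=\min(22,2\lfloor lr/2\rfloor)$, where $l\ge2$. Let $g$ be a product of at most $l$ involutions. By Proposition~\ref{prop:bound}, each factor acts as $1$ or $-1$ on a subspace of codimension at most $r$. So $g$ acts as $1$ or $-1$ on a subspace of codimension at most $lr$. The Salem degree of $g$ is even, and hence is at most $d$.

Conversely, write $d$ as a sum of at most $l$ positive integers $r_i\le r$, taking $22=11+11$ if $\sigma\le5$. Since $l\ge2$ and $r\le11$, we have $r\le d/2$, so the sequence $(r_i)$ is admissible by Lemma~\ref{lem:adm}. By Proposition~\ref{prop:exist}, each $r_i$ is the rank of a double plane involution of $X$. Propositions~\ref{prop:cusps} and~\ref{prop:generic} now give products of at most $l$ double plane involutions with infinitely many different Salem factors of degree $d$. This proves Theorem~\ref{thm:degree}.

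Finally, $d=22$ if and only if $l\ge\lceil22/r\rceil=\ell$, and a single involution has Salem degree $0$. This proves Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
Let $p$ be odd, and let $g$ be a product of involutions that is of irreducible Salem type, with largest eigenvalue $\lambda$. By Lemma~\ref{lem:pm}, we have $(g-\eta)S_X\dual\subset S_X$ for a sign $\eta$. Hence $p^{2\sigma}\le|\det(g-\eta)|\le2^{22}\lambda$, and the entropy satisfies
\[
\log\lambda\ge2\sigma\log p-22\log2.
\]
For $\sigma=10$, this may be compared with the growth $19.1+21.8\log p$ observed experimentally in~\cite{Sh16}.
\end{remark}

\section{Supersingular $K3$ surfaces in characteristic $2$}\label{sec:two}
Let $p=2$. By~\cite{RS}, $S_X$ is the unique even hyperbolic lattice $\Lambda_{2,\sigma}$ of rank $22$ whose discriminant group is $(\Z/2\Z)^{2\sigma}$ and whose discriminant form takes only integral values.

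\begin{lemma}\label{lem:ten}
Every $\Lambda_{2,\sigma}$ has a good sublattice of rank $10$, and is a sublattice of $\Lambda_{2,1}$.
\end{lemma}

\begin{proof}
Let $D_{12}^+$ be the odd unimodular lattice of rank $12$ with minimal square $2$ \cite[Chapter 16]{CS}. Put $M:=M_{10}$ and $N:=D_{12}^+(-2)$, so that $N$ is rootless. The forms $q_N$ and $(-q_M)\oplus q_{D_4}$ are both odd of length $12$ and signature $4$. Hence
\[
q_{M\oplus N}\cong q_M\oplus(-q_M)\oplus q_{D_4}.
\]
Let $c\in M\dual/M$ be half the sum of the standard basis of $M$. Then $x^2\equiv x\cdot c\bmod\Z$ for all $x\in M\dual/M$. Choose a subgroup $B\subset M\dual/M$ of order $2^{11-\sigma}$ containing $c$.

The isotropic subgroup $\{(b,b,0)\mid b\in B\}$ defines an even $2$-elementary overlattice of $M\oplus N$ of determinant $-2^{2\sigma}$, in which $M$ and $N$ are primitive. The form $q_{M\oplus N}$ is integral on the orthogonal complement of $(c,c,0)$. So this overlattice is $\Lambda_{2,\sigma}$, and $M$ is good in it. It is contained in the overlattice for $B=M\dual/M$, which is $\Lambda_{2,1}$.
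\end{proof}

\begin{lemma}\label{lem:cusps2}
If $\sigma\ge2$, then $\Lambda_{2,\sigma}$ has enough cusps.
\end{lemma}

\begin{proof}
Let $Z$ be the supersingular $K3$ surface with $S_Z\cong\Lambda_{2,1}$, and let $\mathcal D$ be its nef cone. Dolgachev and Kond\=o~\cite[Sections 3 and 4]{DK} showed that $S_Z$ is generated by $42$ smooth rational curves $P_1,\dots,P_{21},L_1,\dots,L_{21}$ whose dual graph is the incidence graph of points and lines of $\P^2(\F_4)$. Put $w_\pm:=\sum P_i\pm\sum L_i$. Each of the $42$ curves $C$ has $w_+\cdot C=3$ and $w_-\cdot C=\pm7$, and
\[
w_+^2=126,\qquad w_-^2=-294,\qquad w_+\cdot w_-=0.
\]
The class $w_+$ is ample, since no other curve can be disjoint from all $42$. So the automorphism group of the graph acts on $S_Z$ preserving $\mathcal D$. This group is doubly transitive on the $P_i$ and can exchange the two families. Hence
\[
S_Z\otimes\Q=\Q w_+\oplus\Q w_-\oplus V_{20}
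\]
is a decomposition into pairwise non-isomorphic irreducible representations, where $V_{20}$ is spanned by the differences $P_i-P_j$.

Let $\mathcal E$ be the $\Q$-span of the non-extremal vectors in $\mathcal D$. To see that $\mathcal E\ne0$, embed $D_4$ in one component of the Niemeier lattice with root system $E_6^4$. The orthogonal complement $K$ has rank $20$ and root system $E_6^3$, and $U\oplus K(-1)\cong\Lambda_{2,1}$ (compare~\cite{ES}). A primitive isotropic vector of $U$ is then non-extremal, and it can be moved into $\mathcal D$ by $\pm W(S_Z)$.

Thus $\mathcal E$ is an invariant subspace containing a nonzero isotropic vector. It is contained neither in the negative definite space $w_+^\perp$ nor in the plane $\Q w_+\oplus\Q w_-$, which is anisotropic because $126/294=3/7$ is not a square. Therefore $\mathcal E\supset\Q w_+\oplus V_{20}=w_-^\perp$.

Now regard $L=\Lambda_{2,\sigma}$ as a proper sublattice of $S_Z$ by Lemma~\ref{lem:ten}. One of the $42$ curves, say $C$, has its class outside $L$, so $C^\perp$ is not a wall for $L$. The chambers $\mathcal D$ and $s_C(\mathcal D)$ are adjacent along $C^\perp$, and hence lie in a single chamber of $L$. The span of the non-extremal vectors in that chamber contains the hyperplanes $w_-^\perp$ and $s_C(w_-)^\perp$. They are distinct, since $s_C(w_-)=w_-\pm7C$ is not proportional to $w_-$.
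\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By Lemma~\ref{lem:ten} and Proposition~\ref{prop:good}, $X$ has a double plane involution of rank $10$. By Lemmas~\ref{lem:adm} and~\ref{lem:cusps2}, Proposition~\ref{prop:generic} applies to $(10,10,10)$. So three double plane involutions suffice.

Conversely, let $\tau$ be any double plane involution of $X$. By Lemma~\ref{lem:action}, it acts on the $2$-elementary group $S_X\dual/S_X$ as $-1=1$. Its anti-invariant lattice is therefore $2$-elementary by Lemma~\ref{lem:eigen}(1). This lattice is negative definite and rootless, so its rank is not $11$ by Lemma~\ref{lem:eigen}(3). Hence $\tau$ acts as $1$ or $-1$ on a subspace of codimension at most $10$, and a product of two double plane involutions has Salem degree at most $20$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} M.~Artin, Supersingular $K3$ surfaces, \emph{Ann. Sci. \'Ecole Norm. Sup. (4)} 7 (1974), 543--567.

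\bibitem{BH} Y.~Benoist and P.~de la Harpe, Adh\'erence de Zariski des groupes de Coxeter, \emph{Compos. Math.} 140 (2004), 1357--1366.

\bibitem{BC} J.~Blanc and S.~Cantat, Dynamical degrees of birational transformations of projective surfaces, \emph{J. Amer. Math. Soc.} 29 (2016), 415--471.

\bibitem{Br1} S.~Brandhorst, Dynamics on supersingular $K3$ surfaces and automorphisms of Salem degree $22$, arXiv:1507.02092.

\bibitem{Br2} S.~Brandhorst, Automorphisms of Salem degree $22$ on supersingular $K3$ surfaces of higher Artin invariant, arXiv:1609.02348.

\bibitem{CS} J.~H.~Conway and N.~J.~A.~Sloane, \emph{Sphere packings, lattices and groups}, third edition, Springer, 1999.

\bibitem{DK} I.~Dolgachev and S.~Kond\=o, A supersingular $K3$ surface in characteristic $2$ and the Leech lattice, \emph{Int. Math. Res. Not.} 2003, no.~1, 1--23.

\bibitem{ES} N.~D.~Elkies and M.~Sch\"utt, Genus $1$ fibrations on the supersingular $K3$ surface in characteristic $2$ with Artin invariant $1$, arXiv:1207.1239.

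\bibitem{EO} H.~Esnault and K.~Oguiso, Non-liftability of automorphism groups of a $K3$ surface in positive characteristic, \emph{Math. Ann.} 363 (2015), 1187--1206.

\bibitem{EOY} H.~Esnault, K.~Oguiso and X.~Yu, Automorphisms of elliptic $K3$ surfaces and Salem numbers of maximal degree, \emph{Algebr. Geom.} 3 (2016), 496--507.

\bibitem{Hu} D.~Huybrechts, \emph{Lectures on $K3$ surfaces}, Cambridge University Press, 2016.

\bibitem{Mc} C.~T.~McMullen, Dynamics on $K3$ surfaces: Salem numbers and Siegel disks, \emph{J. Reine Angew. Math.} 545 (2002), 201--233.

\bibitem{Ni} V.~V.~Nikulin, Integral symmetric bilinear forms and some of their applications, \emph{Math. USSR-Izv.} 14 (1980), 103--167.

\bibitem{Ny} N.~O.~Nygaard, Higher de Rham--Witt complexes of supersingular $K3$ surfaces, \emph{Compositio Math.} 42 (1980), 245--271.

\bibitem{Ogi} K.~Oguiso, On Jacobian fibrations on the Kummer surfaces of the product of non-isogenous elliptic curves, \emph{J. Math. Soc. Japan} 41 (1989), 651--680.

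\bibitem{Og} A.~Ogus, Supersingular $K3$ crystals, \emph{Ast\'erisque} 64 (1979), 3--86.

\bibitem{RS} A.~N.~Rudakov and I.~R.~Shafarevich, Surfaces of type $K3$ over fields of finite characteristic, in \emph{Current problems in mathematics}, Vol.~18, Akad. Nauk SSSR, Moscow, 1981, 115--207.

\bibitem{Sc} M.~Sch\"utt, Dynamics on supersingular $K3$ surfaces, \emph{Comment. Math. Helv.} 91 (2016), 705--719.

\bibitem{Sh04} I.~Shimada, Supersingular $K3$ surfaces in odd characteristic and sextic double planes, \emph{Math. Ann.} 328 (2004), 451--468.

\bibitem{Sh16} I.~Shimada, Automorphisms of supersingular $K3$ surfaces and Salem polynomials, \emph{Exp. Math.} 25 (2016), 389--398.

\bibitem{Yu} X.~Yu, Elliptic fibrations on $K3$ surfaces and Salem numbers of maximal degree, arXiv:1605.09260.

\end{thebibliography}

\end{document}
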